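\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of Puiseux solutions by a quadrature]{Convergence of Puiseux series solutions of autonomous first order equations by a quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cano, Falkensteiner and Sendra proved that the formal Puiseux series solutions of an algebraic differential equation $F(y,y')=0$ converge, both at finite points and at infinity.
We give a short proof in which the two variables exchange their roles, so that the equation is solved by one termwise integration.
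All expansion points and initial values are treated at once, and the only theorem needed is the holomorphic implicit function theorem.
The same integration produces a solution curve through any point of the plane.
\end{abstract}

\maketitle

\noindent \textbf{keywords}
Autonomous differential equation,
formal Puiseux series,
local parameter,
separation of variables,
convergence.

\section{Introduction}

We consider the differential equations $F(y,y')=0$ given by a non-zero complex polynomial $F$ in two variables, and the convergence of their formal solutions.
Falkensteiner and Sendra \cite{FS} showed that the formal power series solutions converge.
Cano, Falkensteiner and Sendra \cite[Theorem 3.11]{CFS} obtained the same conclusion for all formal Puiseux series solutions, including those expanded at infinity, and in \cite{CFS2} they applied it to autonomous systems of dimension one.
The purpose of this note is to give a simpler proof of their theorem.

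The proof in \cite{CFS} attaches to a solution a place of the curve $F=0$.
This place has a convergent parametrization by Puiseux's theorem, and the solution differs from it by a formal change of parameter, which satisfies a singular non-linear differential equation.
That equation is brought to Briot--Bouquet form \cite{BB}, by one computation for finite points and another for infinity, where a resonance appears.
Convergence then rests on the method of majorants.
Dragovi\'c, Gontsov and Goryuchkina \cite[Section 1]{DGG} point out a second route at finite points.
It combines Painlev\'e's theorem on movable singularities with the existence of actual solutions asymptotic to a given formal one.
For the point at infinity they refer to \cite{CFS}.

We keep the first step of \cite{CFS}, namely the choice of a parameter $u$ with $y=y_0+u^k$, in which $y'$ is algebraic and hence convergent.
We then take as unknown the variable $x$, regarded as a series in $u$.
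Its derivative $dx/du=ku^{k-1}/y'$ converges, so $x$ converges, and it only remains to invert a convergent series.
No result on singular differential equations is needed, and there are no cases to distinguish.
The ingredients are classical.
In particular, it is an old idea to solve an autonomous equation by inverting the integral of $dy/y'$.
Noordman, van der Put and Top \cite{NPT} recall it and base their algebraic study of these equations, formal solutions included, on this differential form.
Our contribution is the observation that, applied to a given formal solution, this idea proves the whole convergence theorem.

Section \ref{sec-prelim} fixes the notation and lists the elementary facts on series that we use.
In Section \ref{sec-main} we prove the convergence of algebraic series, so that Puiseux's theorem need not be quoted, and then the main result, Theorem \ref{thm-conv}.
The existence theorem of \cite{CFS} is recovered at the end of that section.
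Section \ref{sec-examples} contains two examples at infinity.
The algorithms of \cite{CFS} are not discussed here.

\section{Puiseux series solutions and local parameters}\label{sec-prelim}

Let $F\in\C[Y,Z]$ be a non-zero polynomial, and consider the equation
\begin{equation}\label{eq-main}
F(y,y')=0.
\end{equation}
We write $\C[[t]]$, $\C\{t\}$ and $\C((t))$ for the formal power series, the convergent power series and the formal Laurent series in $t$.
The order $\ord f$ of a non-zero series $f$ is the least exponent occurring in it, and $\ord 0=\infty$.

A \textit{formal Puiseux series} in $x$ is an element $y\in\C((t))$, where
\begin{equation}\label{eq-x}
x=x_0+t^m,\qquad x_0\in\C,\quad m\in\Z\setminus\{0\}.
\end{equation}
The choice $m>0$ gives the series expanded around $x_0$, and the choice $m<0$, $x_0=0$ gives those expanded at infinity.
The series is a \textit{solution} if \eqref{eq-main} holds in $\C((t))$ with $y'=(dy/dt)/(dx/dt)$.
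It is \textit{convergent} if it converges for all sufficiently small $t\neq0$.

A \textit{local parameter} is an element $u\in\C((t))$ of order one.
Since such a series has a formal compositional inverse, $\C((t))=\C((u))$: every element has a unique Laurent expansion in $u$, and its order does not depend on $u$.
By the chain rule,
\begin{equation}\label{eq-chain}
\frac{dy}{du}=y'\,\frac{dx}{du}.
\end{equation}
Let $K_u\subset\C((t))$ be the set of elements whose expansion in $u$ converges for all sufficiently small $u\neq 0$.
It is a field, namely $\C\{u\}[u^{-1}]$.
Thus a Puiseux series is convergent precisely when it lies in $K_t$.
We use three standard facts.
\begin{enumerate}
\item[(a)] \textit{An element of order $k\in\Z\setminus\{0\}$ is the $k$-th power of a local parameter.}
Indeed, if it is $c\,t^k(1+g)$ with $\ord g>0$, take $c^{1/k}\,t\,(1+g)^{1/k}$, using the binomial series.
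\item[(b)] \textit{If $f\in\C((u))$ and $df/du\in K_u$, then $f\in K_u$.}
Indeed, if $f=\sum f_ju^j$, then $|f_j|\le|jf_j|$ for $j\neq0$.
\item[(c)] \textit{If $u$ is a local parameter and $t\in K_u$, then $u\in K_t$.}
This is the holomorphic inverse function theorem.
\end{enumerate}
We also use the implicit function theorem, of which (c) is a special case.
It states that if $H(u,W)$ is holomorphic near the origin, $H(0,0)=0$ and $H_W(0,0)\neq0$, then $H(u,\tilde w)=0$ for some $\tilde w\in u\,\C\{u\}$.
Here and below, the subscripts $W$ and $Z$ denote partial derivatives.

\section{Convergent Puiseux solutions}\label{sec-main}

The following lemma is the classical convergence statement in Puiseux's theorem.
Its proof is the usual Newton--Hensel reduction to a simple root, familiar from Artin approximation; see for instance \cite{Ploski}.

\begin{lemma}\label{lem-alg}
If $z\in\C((u))$ is algebraic over $K_u$, then $z\in K_u$.
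\end{lemma}
\begin{proof}
After multiplying $z$ by a power of $u$, we have $z\in\C[[u]]$.
Let $P\in\C\{u\}[Z]$ be a non-zero polynomial of least degree with $P(z)=0$.
Then $P_Z(z)\neq0$; let $d\geq 0$ be its order.
Write $z=q+u^dw$ with $q\in\C[u]$ and $w\in u\,\C[[u]]$.
By Taylor's formula,
\[
P(q+u^dW)=P(q)+u^dP_Z(q)\,W+u^{2d}\,W^2R(W)
\]
with $R\in\C\{u\}[W]$.
Since $q\equiv z \pmod{u^{d+1}}$, we have $\ord P_Z(q)=d$.
The left side vanishes at $W=w$, so $\ord P(q)>2d$.
Hence
\[
H(u,W)=u^{-2d}P(q+u^dW)
\]
lies in $\C\{u\}[W]$ and satisfies $H(0,0)=0$ and $H_W(0,0)\neq0$.
The implicit function theorem gives $\tilde w\in u\,\C\{u\}$ with $H(u,\tilde w)=0$.
Now
\[
0=H(u,w)-H(u,\tilde w)=(w-\tilde w)\,E,
\]
where $E\in\C[[u]]$ has constant term $H_W(0,0)\neq0$.
Therefore $w=\tilde w$, and $z$ converges.
\end{proof}

We can now prove \cite[Theorem 3.11]{CFS}.

\begin{theorem}\label{thm-conv}
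Let $F$ be a non-zero polynomial.
Then all formal Puiseux series solutions of \eqref{eq-main} converge, whether the point of expansion is finite or infinite.
\end{theorem}
\begin{proof}
Let $y\in\C((t))$ be a solution, with $x$ as in \eqref{eq-x}.
We may assume that $y$ is not constant, so that $y'\neq0$.
Let $y_0$ be the coefficient of $t^0$ in $y$.
Then $y-y_0$ has an order $k\neq0$, possibly negative, and by (a) there is a local parameter $u$ with
\[
y=y_0+u^k.
\]

Being non-constant, $y$ is transcendental over $\C$, so $F(y,Z)$ is a non-zero polynomial in $K_u[Z]$.
It has the root $y'$, and Lemma \ref{lem-alg} gives $y'\in K_u$.
By \eqref{eq-chain},
\begin{equation}\label{eq-quadrature}
\frac{dx}{du}=\frac{k\,u^{k-1}}{y'}\in K_u,
\end{equation}
and so $x\in K_u$ by (b).
Thus $t^m=x-x_0\in K_u$, and Lemma \ref{lem-alg} gives $t\in K_u$.
By (c) we get $u\in K_t$, and therefore $y=y_0+u^k\in K_t$.
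\end{proof}

The proof in \cite{CFS} also covers the solutions expanded around zero of $F(y,x^hy')=0$, for any integer $h\neq1$.
These are included in Theorem \ref{thm-conv}.
Indeed, if $x=t^n$ and $\xi=x^{1-h}=t^{n(1-h)}$, the equation becomes $F(y,(1-h)\,dy/d\xi)=0$.

The introduction of \cite{CFS} mentions holomorphic $F$ as well.
Our proof applies to a non-zero holomorphic germ $F$ at a point $(y_0,p_0)\in\C^2$ and to the solutions for which $y-y_0$ and $y'-p_0$ have positive order.
The equation was used only to see that $y'$ is algebraic over $K_u$.
This remains true because, by the Weierstrass preparation theorem, $F$ is the product of a unit, a power of $Y-y_0$ and a monic polynomial in $\C\{Y-y_0\}[Z]$.

Formula \eqref{eq-quadrature} can also serve as a definition of $x$, and in this way it yields the existence result \cite[Theorem 3.12]{CFS}.
As in that paper, we start from a branch of the curve $F=0$ on which the second coordinate does not tend to zero.
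To find one we use the formal Newton--Puiseux theorem, which states that the field $\bigcup_{k\geq1}\C((s^{1/k}))$ is algebraically closed \cite[Chapter IV, Section 3]{Walker}.

\begin{theorem}\label{thm-exist}
Suppose that $\deg_ZF\geq1$, and let $(x_0,y_0)\in\C^2$.
Then \eqref{eq-main} has a convergent Puiseux series solution, expanded around $x_0$, with $y(x_0)=y_0$.
\end{theorem}
\begin{proof}
If $F(y_0,0)=0$, take the constant $y_0$.
Otherwise write
\[
F(y_0+s,Z)=f_e(s)Z^e+\dots+f_0(s),
\]
where $e\geq1$, $f_e\neq0$ and $f_0(0)\neq0$.
For some $k\geq1$ this polynomial splits over $\C((u))$, where $s=u^k$.
The product of its roots is $\pm f_0/f_e$, so some root $p$ has order $r\leq0$.
Then $ku^{k-1}/p$ is a power series, and its primitive without constant term has order $m=k-r>0$.
By (a), this primitive equals $t^m$ for a local parameter $t$ of $\C((u))$.
Put $x=x_0+t^m$ and $y=y_0+u^k\in y_0+t\,\C[[t]]$.
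By \eqref{eq-chain} we have $y'=p$, so $y$ is a solution.
It converges by Theorem \ref{thm-conv}.
\end{proof}

\section{Examples}\label{sec-examples}

We illustrate \eqref{eq-quadrature} at infinity, where the Briot--Bouquet equation of \cite{CFS} is resonant and has either a one-parameter family of solutions or none.
The parameter corresponds to a constant of integration, and the obstruction to a residue.
Neither needs attention in the proof of Theorem \ref{thm-conv}, because there the primitive $x\in\C((u))$ is given from the start.

\begin{example}
Consider $y'=y^2+y^4$, whose solutions at infinity are computed to finite order in \cite{BCFS}.
With $y=u$, formula \eqref{eq-quadrature} reads $dx/du=u^{-2}-(1+u^2)^{-1}$.
Hence $x=c-u^{-1}-\arctan u$ with $c\in\C$, and
\[
t=\frac1x=\frac{-u}{1-cu+u\arctan u}.
\]
The right side is holomorphic with a simple zero at $u=0$.
Inverting it, we obtain for each $c$ the convergent solution
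\[
y=-\frac1x-\frac{c}{x^2}-\frac{c^2+1}{x^3}+\mathcal{O}(x^{-4}).
\]
\end{example}

\begin{example}
Consider $(1+y)\,y'+y^2=0$, from \cite[Example 4.3]{CFS}.
A non-constant solution of positive order can be written as $y=u^k$ with $k>0$, and then
\[
\frac{dx}{du}=-k\,u^{-k-1}-k\,u^{-1}.
\]
The derivative of a Laurent series has no term in $u^{-1}$, so there is no such solution.
\end{example}

\begin{thebibliography}{BCFS21}

\bibitem[BB56]{BB}
C.~Briot and J.-C.~Bouquet.
Recherches sur les propri\'et\'es des fonctions d\'efinies par des \'equations diff\'erentielles.
\textit{Journal de l'\'Ecole Polytechnique}, 21(36):133--198, 1856.

\bibitem[BCFS21]{BCFS}
F.~Boulier, J.~Cano, S.~Falkensteiner and J.~R.~Sendra.
Puiseux series and algebraic solutions of first order autonomous AODEs -- a MAPLE package.
arXiv:2103.03646, 2021.

\bibitem[CFS20]{CFS2}
J.~Cano, S.~Falkensteiner and J.~R.~Sendra.
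Algebraic, rational and Puiseux series solutions of systems of autonomous algebraic ODEs of dimension one.
arXiv:2001.10992, 2020.

\bibitem[CFS22]{CFS}
J.~Cano, S.~Falkensteiner and J.~R.~Sendra.
Existence and convergence of Puiseux series solutions for autonomous first order differential equations.
\textit{Journal of Symbolic Computation}, 108:137--151, 2022.
Statement numbers refer to arXiv:1908.09196.

\bibitem[DGG20]{DGG}
V.~Dragovi\'c, R.~Gontsov and I.~Goryuchkina.
From formal to actual Puiseux series solutions of algebraic differential equations of first order.
arXiv:2008.02982, 2020.

\bibitem[FS18]{FS}
S.~Falkensteiner and J.~R.~Sendra.
Solving first order autonomous algebraic ordinary differential equations by places.
arXiv:1803.04731, 2018.

\bibitem[NPT19]{NPT}
M.~P.~Noordman, M.~van der Put and J.~Top.
Autonomous first order differential equations.
arXiv:1904.08152, 2019.

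\bibitem[P{\l}o15]{Ploski}
A.~P{\l}oski.
Formal and convergent solutions of analytic equations.
arXiv:1505.04709, 2015.

\bibitem[Wal50]{Walker}
R.~J.~Walker.
\textit{Algebraic Curves}.
Princeton University Press, 1950.

\end{thebibliography}

\end{document}
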